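# THE RESISTANCE OF CONFORMAL LOOP ENSEMBLE CARPETS AT SMALL CENTRAL CHARGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a simple conformal loop ensemble of central charge $c$ in a square, cut out the interiors of its loops of diameter at least $\varepsilon$, and let $R_\varepsilon$ be the effective resistance across what remains. We prove that, almost surely, the upper and lower growth exponents of $R_\varepsilon$ are both $c/3+o(c)$ as $c\to0$.

## 1. Introduction

Let $\mathbb P_{z,t}$ be the law of the planar Brownian bridge of duration $t$ from $z$ to $z$, and let

$$\mu=\int_{\mathbb C}\int_0^\infty \frac{1}{2\pi t^2}\,\mathbb P_{z,t}\,dt\,dz$$

be the Brownian loop measure of Lawler and Werner (2004). For $0<c\le1$, take a Poisson process with intensity $\frac c2\mu$, and group the loops lying inside $Q=[0,1]^2$ into clusters, two loops being in the same cluster if a finite chain of intersecting loops joins them. By Sheffield and Werner (2012), the outer boundaries of the outermost clusters form the conformal loop ensemble $\mathrm{CLE}_\kappa$, where

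$$c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad \frac83<\kappa\le4.$$

For the normalization of the intensity, see van de Brug, Camia and Lis (2016). These boundaries are disjoint Jordan curves which do not touch $\partial Q$, and only finitely many exceed any given diameter. We call the closed regions that they bound *holes*. The points of $Q$ not in the interior of a hole form the *carpet*.

Let $\Omega_\varepsilon$ be $Q$ with the holes of diameter at least $\varepsilon$ removed, and define its resistance by

$$\frac1{R_\varepsilon}=\inf_v\int_{\Omega_\varepsilon}|\nabla v|^2 .$$

The infimum is over locally Lipschitz $v$ on $\Omega_\varepsilon$ that equal $0$ on the left side of $Q$ and $1$ on the right side.

**Question 1.1.** *At what power of $1/\varepsilon$ does $R_\varepsilon$ grow?*

This is the problem of the conductivity exponent of a critical planar cluster, posed for the carpets that describe scaling limits of such clusters. The volume exponent is known. Schramm, Sheffield and Wilson (2009) and Nacu and Werner (2011) showed that the carpet has dimension

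$$d_f=1+\frac2\kappa+\frac{3\kappa}{32}=2-\frac c{10}+O(c^2).$$

The conductivity exponents of critical percolation and Potts clusters, on the other hand, are known only numerically; see Grassberger (1999) and Posé, Araújo and Herrmann (2012). For the carpet, the choice $v=\operatorname{Re}z$ bounds $1/R_\varepsilon$ by the area of $\Omega_\varepsilon$, which gives an exponent of at least $c/10$. We know of no better first order lower bound, and of no earlier upper bound that tends to zero with $c$.

We answer Question 1.1 to first order in $c$.

**Theorem 1.2.** *Almost surely, the lower and upper limits of $\log R_\varepsilon/\log(1/\varepsilon)$ as $\varepsilon\to0$ are both*

$$\frac c3+o(c)=\frac58\Big(\kappa-\frac83\Big)+o\Big(\kappa-\frac83\Big),$$

*with a deterministic bound on the error as $c\to0$.*

The two halves are Theorems 3.1 and 3.7. We do not find the exponent for a fixed $\kappa$, nor do we prove that the two limits agree.

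The closest earlier result is the low intensity expansion of $d_f$ by Nacu and Werner (2011). Its coefficient comes from the mean area $\pi/5$ of a filled Brownian bridge, found by Garban and Trujillo Ferreras (2006). Our coefficient comes from the mean square of the logarithmic capacity of the bridge. Resistance estimates for the deterministic Sierpiński carpet are due to Barlow and Bass (1990). Miller and Tian (2025) constructed a geodesic metric on CLE carpets, and Đanković, Markering, Miller and Yuan (2026) obtained the scaling limit of random walk on critical percolation clusters.

Iterating the effect of a dilute set of holes over many scales is the differential effective medium scheme of Bruggeman (1935) and Sen, Scala and Cohen (1981). Avellaneda (1987) justified it for infinitely separated scales. Here the scales are not separated, and the loops overlap and form clusters. To control the clusters we adapt the recursive definition of good squares from Chayes, Chayes and Durrett (1988).

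Section 2 computes the mean effect of a single loop. Section 3 builds test functions scale by scale and proves the two bounds on $R_\varepsilon$.

We write $C,C_1,\dots$ for absolute constants, and $C_M$ for constants depending only on a scale ratio $M$. Both $C$ and $C_M$ may change from line to line.

## 2. Preliminaries

We write $p\cdot z=\operatorname{Re}(\bar pz)$, $|A|$ for the area of $A$, and $\mathcal D(u)=\int_{\mathbb C}|\nabla u|^2$. If $S$ is the closure of a Jordan domain, let

$$F(w)=\rho w+a_0+\sum_{n\ge1}a_nw^{-n},\qquad\rho>0,$$

map $\{|w|>1\}$ conformally onto $\mathbb C\setminus S$. Thus $\rho$ is the logarithmic capacity of $S$, and $2\rho\le\operatorname{diam}S\le4\rho$. Set

$$P_S(p)=2\pi\big(\rho^2|p|^2+\rho\operatorname{Re}(a_1\bar p^{\,2})\big),\qquad p\in\mathbb C.$$

The first lemma gives the change in the energy of a constant field when $S$ is made a perfect conductor or an insulator. The computation is classical; see Pólya and Szegő (1951).

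**Lemma 2.1.** *Let $p\in\mathbb C$ and $\eta>0$.*

(i) *There is $\varphi\in C_c^\infty(\mathbb C)$ such that $p\cdot z+\varphi(z)$ is constant near $S$ and $\mathcal D(\varphi)\le P_S(p)+\eta$.*

(ii) *There are $\varphi\in C_c^\infty(\mathbb C)$ and a compact subset $S'$ of the interior of $S$ such that*

$$\int\big(|p|^2-\mathbf 1_{\mathbb C\setminus S'}|p+\nabla\varphi|^2\big)\ge P_S(ip)-\eta.$$

**Proof.** Approximate $S$ by a region $S'$ with analytic boundary, using a level curve of the exterior Riemann map in (i) and of the interior one in (ii). By Carathéodory's kernel theorem, $P_{S'}$ can be made arbitrarily close to $P_S$. For the rest of the proof $F$ refers to $S'$. Define harmonic functions $\varphi_\pm$ outside $S'$ by

$$\varphi_\pm(F(w))=-\operatorname{Re}\Big(\pm\rho p\,w^{-1}+\bar p\sum_{n\ge1}a_nw^{-n}\Big).$$

The area formula $|S'|=\pi(\rho^2-\sum n|a_n|^2)$ gives

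$$|p|^2|S'|+\int_{\mathbb C\setminus S'}|\nabla\varphi_\pm|^2=2\pi\big(\rho^2|p|^2\pm\rho\operatorname{Re}(a_1\bar p^{\,2})\big).\tag{2.1}$$

Also, with $z=F(w)$,

$$p\cdot z+\varphi_\pm(z)=p\cdot a_0+\rho\operatorname{Re}(\bar pw\mp p/w).\tag{2.2}$$

Since $\varphi_\pm=O(1/|z|)$, a smooth cutoff at a large radius changes $\nabla\varphi_\pm$ arbitrarily little in $L^2$.

With the upper sign, (2.2) is constant on $\partial S'$. Extend $\varphi_+$ so that $p\cdot z+\varphi_+$ is constant on $S'$, cut it off, and mollify. Then (2.1) gives (i).

With the lower sign, (2.2) has zero normal derivative on $\partial S'$. Extend $\varphi_-$ smoothly to $S'$ and cut it off to get $\varphi$. Green's formula gives $\int_{\mathbb C\setminus S'}(p+\nabla\varphi_-)\cdot\nabla\varphi=0$. Hence, as the cutoff radius grows, the integral in (ii) tends to the left side of (2.1), which is $P_{S'}(ip)$. $\square$

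An *obstacle* is a Brownian loop together with the bounded components of its complement. It is almost surely the closure of a Jordan domain (Burdzy and Lawler (1990)), so $\rho$ and $a_0$ are defined for loops. Deducing relations between mean square sizes from conformal invariance is an idea from the physics of polymers; see Cardy and Saleur (1989) and Cardy (1994). Möbius maps will be enough for us.

**Proposition 2.2.** *Under $\mathbb P_{0,1}$ we have $\mathbb E\rho^2=1/3$.*

**Proof.** Let $\mu_0=\int_0^\infty(2\pi t)^{-1}\mathbb P_{0,t}\,dt$. A conformal map $f$ on a disc $D\ni0$ with $f(0)=0$, together with the Brownian time change, carries the restriction of $\mu_0$ to loops in $D$ onto its restriction to loops in $f(D)$ (Lawler and Werner (2004), Section 3). We use $f_\lambda(z)=z/(1-\lambda z)$, with $D$ large and fixed and $\lambda\in\mathbb C$ small.

For a loop $\gamma$, let $T$ be its duration and $m=T^{-1}\int_0^T\gamma(t)\,dt$. A superscript $\lambda$ will refer to $f_\lambda\circ\gamma$. The error terms below are uniform over loops rooted at $0$ whose capacity lies in a compact subset of $(0,\infty)$.

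Let $b=1/F^{-1}(1/\lambda)=\lambda\rho+O(|\lambda|^2)$. Up to a rotation of $w$, the exterior map of $f_\lambda\circ\gamma$ is

$$f_\lambda\circ F\Big(\frac{w+\bar b}{1+bw}\Big)=F(w)+\lambda F(w)^2+\rho(\bar\lambda-\lambda w^2)F'(w)+O(|\lambda|^2),\qquad |w|=2.$$

Reading off the coefficients of $w$ and $1$, we obtain

$$\rho^\lambda=\rho\big(1+2\operatorname{Re}(\lambda a_0)\big)+O(|\lambda|^2),\qquad a_0^\lambda=a_0+\lambda(a_0^2+3\rho a_1)+\bar\lambda\rho^2+O(|\lambda|^2).$$

Moreover,

$$T^\lambda=\int_0^T|f_\lambda'(\gamma(t))|^2\,dt=T\big(1+4\operatorname{Re}(\lambda m)+O(|\lambda|^2)\big).$$

Take a nonzero $h\ge0$ in $C_c^\infty(0,\infty)$ and put $\Phi=h(\rho)\bar a_0/T$. Then $\int\Phi^\lambda\,d\mu_0$, taken over loops in $D$, is constant for small $\lambda$. By scaling, $1/T$ is $\mu_0$-integrable on any set where $\rho$ is bounded below, so we may expand under the integral. The coefficient of $\lambda$ gives

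$$\int\frac1T\Big(\rho h'(\rho)|a_0|^2+h(\rho)\big(\rho^2-2m\bar a_0\big)\Big)\,d\mu_0=0.\tag{2.3}$$

If $X$ is a functional that scales like the square of a length, then

$$\int\frac XT\,g(\rho)\,d\mu_0=\frac{\mathbb EX}{\pi}\int_0^\infty g(s)\,\frac{ds}s .$$

The first term of (2.3) therefore vanishes, and $\mathbb E\rho^2=2\,\mathbb E[m\bar a_0]$.

The law $\mathbb P_{0,1}$ is invariant under $\gamma\mapsto\gamma(s+\cdot)-\gamma(s)$, with time taken modulo $1$. This leaves $a_0-m$ unchanged and replaces $m$ by $m-\gamma(s)$. Averaging over $s$ gives $\mathbb E[m(\bar a_0-\bar m)]=0$. Each coordinate of $m$ has variance $1/12$, so $\mathbb E\rho^2=2\,\mathbb E|m|^2=1/3$. $\square$

Write an obstacle as $K=z+rS$, where $r$ is its diameter and $z$, its *base point*, is the root of the loop. By Brownian scaling, the obstacles in the whole plane form a Poisson process with intensity $c\Lambda$, where

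$$d\Lambda=dz\,r^{-3}dr\,\nu(dS),\qquad \int f\,d\nu=\frac1{2\pi}\,\mathbb E\big[(\operatorname{diam}K)^2f(K/\operatorname{diam}K)\big],$$

and the expectation is under $\mathbb P_{0,1}$. The measure $\nu$ is finite and rotation invariant. Rotating $S$ by $\theta$ multiplies $a_1$ by $e^{2i\theta}$, so Proposition 2.2 yields

$$\int P_S(p)\,\nu(dS)=\frac{|p|^2}3.\tag{2.4}$$

We next transfer Lemma 2.1 to a grid. Let $M\ge1000$ be an integer and $\ell_k=M^{-k}$. An obstacle is of *generation* $k$ if $\ell_{k+1}<r\le\ell_k$. Cut each square of the grid $\ell_k\mathbb Z^2$ along its increasing diagonal to get a triangulation $\mathcal T_k$. Let $V_k$ be the space of continuous functions that are affine on each triangle of $\mathcal T_k$. Then $V_k\subset V_{k+1}$.

Let $K$ be an obstacle of generation $k$ based in $\tau\in\mathcal T_k$. Let $K^+$ be its $300\ell_{k+1}$-neighborhood, and $K^-$ the union of the triangles of $\mathcal T_{k+1}$ contained in $K$. With $\varphi$ ranging over the functions in $V_{k+1}$ that vanish outside $\tau$, define

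$$J^-(K,p)=\max_\varphi\int_\tau\big(|p|^2-\mathbf 1_{\mathbb C\setminus K^-}|p+\nabla\varphi|^2\big),$$

$$J^+(K,p)=\inf\{\mathcal D(\varphi):\ x\mapsto p\cdot x+\varphi(x)\text{ is constant on }K^+\}.$$

If $K^+\not\subset\tau$, we set $J^-=0$ and $J^+=\infty$ instead. Both quantities are nonnegative.

**Lemma 2.3.** *Let $\eta,B>0$. If $M$ is large enough, then for all $k$, all $\tau\in\mathcal T_k$ and all $p,g$ with $|p|\le g$,*

$$\int J^-(K,p)\,d\Lambda\ge\Big(\frac13-\eta\Big)|p|^2\,|\tau|\log M,\tag{2.5}$$

$$\int\min\big(J^+(K,p),Bg^2r^2\big)\,d\Lambda\le\Big(\frac{|p|^2}3+\eta g^2\Big)|\tau|\log M.\tag{2.6}$$

*The integrals are over obstacles of generation $k$ based in $\tau$.*

**Proof.** By scaling we may take $k=0$, take $\tau$ to be one of the two triangles in $Q$, and assume $|p|=1$ in (2.5) and $g=1$ in (2.6). By compactness it suffices to consider $M\to\infty$ along a sequence for which $p=p_M$ converges to some $p_\infty$. Substitute $r=M^{-s}$, so that

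$$d\Lambda=r^{-2}\log M\,dz\,ds\,\nu(dS),\qquad 0<s<1.$$

Fix $s$, $S$ and an interior point $z$ of $\tau$. Then $r\to0$ and $\ell_1/r\to0$.

Take $\varphi$ and $S'$ from Lemma 2.1(ii) for $p_\infty$, and interpolate $r\varphi((\cdot-z)/r)$ on $\mathcal T_1$. For large $M$ the interpolant vanishes outside $\tau$, we have $K^+\subset\tau$, and $z+rS'\subset K^-$. The interpolation error in the gradient tends to zero uniformly. Hence $\liminf r^{-2}J^-(K,p_M)\ge P_S(ip_\infty)$. Fatou's lemma and (2.4) give (2.5).

For (2.6), take $\varphi$ from Lemma 2.1(i) for $p_\infty$, and add $\chi(x)\,(p_\infty-p_M)\cdot x$, where $\chi\in C_c^\infty$ equals $1$ near $S$. The same rescaling and interpolation show that $\limsup r^{-2}J^+(K,p_M)\le P_S(p_\infty)$. Since $\min(r^{-2}J^+,B)$ is bounded, the reverse Fatou lemma and (2.4) give (2.6). $\square$

We will also need a standard bound on loops that come close to a boundary point.

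**Lemma 2.4.** *If $0<s\le200R$, the $\mu$-measure of the loops in the upper half-plane that meet $B(0,s)$ and have diameter greater than $R$ is at most $C(s/R)^{7/4}$.*

**Proof.** Suppose first that $s\le R/4$, and put $a=\log(R/2s)\ge\log2$. Such a loop leaves $B(0,R/2)$. Apply the logarithm and use the conformal invariance of $\mu$ as a measure on unrooted loops. We must then bound the measure of the loops in $\mathbb R\times(0,\pi)$ whose horizontal projection covers a given interval of length $a$. This measure is

$$\frac1{\sqrt{2\pi}}\int_0^\infty\Big(\sum_{n\ge1}e^{-n^2t/2}\Big)\,\mathbb E\big(Z-a/\sqrt t\big)^+\,\frac{dt}t,$$

where $Z$ is the range of a standard one-dimensional Brownian bridge. The classical bound $\mathbb P(Z>y)\le C(1+y^2)e^{-2y^2}$ gives $\mathbb E(Z-y)^+\le Ce^{-1.9y^2}$. Since

$$\frac t2+\frac{1.9a^2}t\ge1.8a+\frac t{20}+\frac{a^2}{10t},$$

the integral is at most $Ce^{-7a/4}$.

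If $R/4<s\le200R$, the first case bounds the measure of the loops with diameter greater than $4s$. The formula for $\Lambda$ bounds the measure of the remaining ones by a constant. $\square$

## 3. The resistance of the carpet

For a lower bound on the resistance we are free to ignore loops, so clusters cause no difficulty.

**Theorem 3.1.** *For each $\delta>0$ there is $c_0>0$ such that, if $c<c_0$, then*

$$\inf_{0<\varepsilon\le1}\varepsilon^{(1/3-\delta)c}R_\varepsilon>0\quad\text{a.s.}$$

**Proof.** We may assume $\delta<1/3$. Fix $M$ so that (2.5) holds with $\eta=\delta/2$. We construct $v_k\in V_k$ and a family $\mathcal L_k\subset\mathcal T_k$, both determined by the obstacles of generations less than $k$. Start with $v_0=\operatorname{Re}z$ and the two triangles of $Q$.

Let $\tau\in\mathcal L_k$, and let $p$ be the gradient of $v_k$ on $\tau$. Suppose that exactly one obstacle $K$ of generation $k$ is based in $\tau$, and that $K^+\subset\tau$. In this case, add to $v_k$ a function attaining $J^-(K,p)$, and put in $\mathcal L_{k+1}$ the subtriangles of $\tau$ that are not in $K^-$. Otherwise, leave $v_k$ unchanged on $\tau$ and keep all its subtriangles. This defines $v_{k+1}$ and $\mathcal L_{k+1}$.

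Let $E_k=\sum_{\tau\in\mathcal L_k}\int_\tau|\nabla v_k|^2$. The mean number of obstacles of generation $k$ based in $\tau$ is at most $C_Mc$. By (2.5), the conditional expectation of $E_{k+1}$ given the generations less than $k$ is at most

$$\Big(1-e^{-C_Mc}\Big(\frac13-\frac\delta2\Big)c\log M\Big)E_k\le M^{-(1/3-\delta)c}E_k,$$

provided $c$ is small. So $\ell_k^{-(1/3-\delta)c}E_k$ is a nonnegative supermartingale, and is almost surely bounded.

Every obstacle used before step $k$ lies inside $Q$, hence in a hole of diameter greater than $\ell_k$. Thus $\mathcal L_k$ covers $\Omega_\varepsilon$ when $\varepsilon\le\ell_k$. Since $v_k=\operatorname{Re}z$ on $\partial Q$, we have $1/R_\varepsilon\le E_k$ for $\ell_{k+1}<\varepsilon\le\ell_k$. $\square$

For the upper bound we construct a flow. Its stream function must be constant on every large hole, so now no loop can be ignored. We begin by marking the places where loops are crowded.

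A *$k$-cell* is a half-open square of the grid $100\ell_k\mathbb Z^2$. Its *content* is the set of obstacles of generations at least $k$ that are based in it. We will call some cells *bad* and the rest *good*. The *items* of generation $k$ are the obstacles of generation $k$ and the bad $(k+1)$-cells. The base point of a cell is its center, and a $k$-cell *holds* the items of generation $k$ that are based in it. We want:

$$\text{a cell is bad if and only if it holds at least two items.}\tag{3.1}$$

To achieve this, start with no bad cells, apply the rule (3.1) repeatedly to all cells at once, and take the increasing limit. Each cell has finitely many subcells, so the limit satisfies (3.1). Whether a cell is bad depends only on its content.

**Lemma 3.2.** *If $c$ is small, depending on $M$, the probability $q$ that a given cell is bad is at most $C_Mc^2$.*

**Proof.** Let $bc$ be the mean number of obstacles held by a cell. Here $b$ depends only on $M$. Let $q_j$ be the probability that the cell is bad after $j$ applications of the rule. Counting pairs of items gives $q_{j+1}\le(bc+M^2q_j)^2$. Since $q_0=0$, induction gives $q_j\le(2bc)^2$ whenever $4M^2bc\le1$. $\square$

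We now define a *refinement* map from $V_k$ to $V_{k+1}$. Consider only the items of generation $k$ held by good cells. Each lies within distance $\ell_k$ of its base point. Its *box* is the closed $7\times7$ block of squares of $\ell_k\mathbb Z^2$ whose central square contains the base point.

If five boxes had a connected union, their base points would differ by at most $32\ell_k$ in each coordinate. They would then lie in at most four good cells, which contradicts (3.1). So each component $U$ of the union of the boxes comes from at most four items, and $\operatorname{diam}U\le40\ell_k$.

Given $u\in V_k$, its refinement $u'\in V_{k+1}$ equals $u$ outside the interiors of these components. On each $U$, it minimizes $\int_U|\nabla u'|^2$ subject to being constant on the $300\ell_{k+1}$-neighborhood of each item of $U$. Write

$$\Delta(U)=\int_U\big(|\nabla u'|^2-|\nabla u|^2\big).$$

**Lemma 3.3.** *The refinement is well defined, and for an absolute constant $C_1$:*

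(i) *$\Delta(U)\le C_1\int_U|\nabla u|^2$, and $u'=u$ on $U$ if $u$ is constant on $U$;*

(ii) *if the only item of $U$ is an obstacle $K$ of diameter $r$ based in $\tau\in\mathcal T_k$, then*

$$\Delta(U)\le\min\Big(J^+(K,\nabla u|_\tau),\ C_1r^2\max_U|\nabla u|^2\Big).$$

**Proof.** Let $g=\max_U|\nabla u|$, and let $z$ be one of the base points in $U$. Choose $0\le\chi\le1$ with $|\nabla\chi|\le1/\ell_k$, equal to $1$ within distance $2\ell_k$ of these base points and to $0$ at distance at least $3\ell_k$ from them. The interpolant on $\mathcal T_{k+1}$ of

$$u+\chi\,(u(z)-u)\tag{3.2}$$

satisfies the constraints, so there is a unique minimizer. The oscillation of $u$ on $U$ is at most $Cg\ell_k$, and therefore the gradient of the interpolant is at most $Cg$ on $U$. Since $u\in V_k$, we have $g^2|U|\le C\int_U|\nabla u|^2$. This proves (i).

In (ii), the first bound holds because $\int_\tau p\cdot\nabla\varphi=0$ when $\varphi$ vanishes outside $\tau$. For the second, put $r'=r+302\ell_{k+1}$, which is at most $\min(2\ell_k,303r)$. Use (3.2) with $\chi=1$ on $B(z,r')$, $\chi=0$ off $B(z,3r'/2)$, and $|\nabla\chi|\le2/r'$. The interpolant differs from $u$ on a set of area at most $Cr^2$, and its gradient there is at most $Cg$. $\square$

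Call a point $x$ *$k$-clear* if $B(x,200\ell_k)$ meets no bad $k$-cell, and meets no obstacle that lies inside $Q$ and has diameter greater than $\ell_k$.

For any $x$ and $k$, fix a deterministic $u_k\in V_k$ that equals $1$ on $B(x,48\ell_k)$ and $0$ off $B(x,62\ell_k)$. Let $u_n=u_n^{x,k}\in V_n$, for $n>k$, be its successive refinements. Let $G_n$ be the closed support of $\nabla u_n$.

**Proposition 3.4.** *Suppose that $x$ is $k$-clear and $n>k$. Then:*

(i) *$u_n=1$ on $B(x,\ell_k)$ and $u_n=0$ off $B(x,110\ell_k)$;*

(ii) *every point of $G_n$ is $n$-clear;*

(iii) *$u_n$ is constant near the boundary of each hole of diameter at least $300\ell_n$.*

**Proof.** By Lemma 3.3(i), $u_{j+1}$ differs from $u_j$ only within distance $40\ell_j$ of $G_j$. Summing these distances, we see that for $n\ge j\ge k$,

$$G_n\cup\{u_n\ne u_j\}\ \text{ lies within distance }41\ell_j\text{ of }G_j.\tag{3.3}$$

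With $j=k$ this gives (i).

We claim that, for $j\ge k$, the set $G_{j+1}$ is at distance at least $300\ell_{j+1}$ from all items of generation $j$. For items held by good cells, this is part of the definition of the refinement. For the others, note that $G_j$ is at distance at least $100\ell_j$ from the bad $j$-cells. This holds for $j=k$ because $x$ is $k$-clear, and for $j>k$ by the claim for $j-1$. Hence $G_{j+1}$ is at distance at least $59\ell_j$ from the items held by those cells, and the claim follows by induction.

By the claim and (3.3), $G_n$ is at distance at least $259\ell_n$ from the bad $n$-cells and from the obstacles of generations $k,\dots,n-1$. It is also at distance at least $90\ell_k$ from the obstacles inside $Q$ of diameter greater than $\ell_k$. This proves (ii).

By (ii), $u_n$ is constant on every loop in $Q$ of diameter greater than $\ell_n$. It is therefore constant on any given finite chain of loops in $Q$, once $n$ is large. By (i), no cluster can meet both $B(x,\ell_k)$ and the complement of $B(x,110\ell_k)$. We have shown, for every $k$, that a $k$-clear point is not in the closure of any cluster of diameter greater than $220\ell_k$.

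Apply this at level $n$ to the points of $G_n$. The boundary of a hole is connected, and lies in the closure of a cluster of the same diameter. This gives (iii). $\square$

**Proposition 3.5.** *Given $\delta>0$, there are $M$ and $c_0>0$ such that, for $c<c_0$ and all $x$ and $k$,*

$$\sup_{n\ge k}\ \ell_n^{(1/3+\delta)c}\,\mathcal D(u_n^{x,k})<\infty\quad\text{a.s.}$$

**Proof.** Let $\mathcal F_n$ be generated by the obstacles of diameter greater than $\ell_n$ and the set of bad $n$-cells. By (3.1) this is a filtration, and $u_n$ is $\mathcal F_n$-measurable. Given $\mathcal F_n$, the contents of the $n$-cells are independent. The content of a good cell has its original law conditioned on an event of probability $1-q$, so its density with respect to that law is at most $(1-q)^{-1}$.

We have $\mathcal D(u_{n+1})-\mathcal D(u_n)=\sum_U\Delta(U)$. Call $U$ *simple* if it has just one item and that item is an obstacle.

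For $\tau\in\mathcal T_n$, let $p_\tau$ be the gradient of $u_n$ on $\tau$. Let $g_\tau$ be the maximum of $|\nabla u_n|$ on the $7\times7$ block centered at the square containing $\tau$. Then

$$\sum_\tau|p_\tau|^2|\tau|=\mathcal D(u_n),\qquad\sum_\tau g_\tau^2|\tau|\le C_2\,\mathcal D(u_n).$$

Choose $M$ so that (2.6) holds with $B=C_1$ and $\eta=\delta/(2C_2)$. The conditional intensity of the obstacles held by good $n$-cells is at most $c\Lambda/(1-q)$. So Lemma 3.3(ii) gives

$$\mathbb E\Big[\sum_{U\text{ simple}}\Delta(U)\,\Big|\,\mathcal F_n\Big]\le\frac{c\log M}{1-q}\Big(\frac13+\frac\delta2\Big)\mathcal D(u_n).$$

Suppose that $\tau$ lies in a component which is not simple. Then the good $n$-cells within distance $40\ell_n$ of $\tau$ hold, between them, a bad $(n+1)$-cell or two obstacles. The number of these cells is bounded. By Lemma 3.2 and the density bound, this event has conditional probability at most $C_Mc^2$. By Lemma 3.3(i), the components that are not simple contribute at most $C_Mc^2\,\mathcal D(u_n)$ in conditional expectation.

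For small $c$ we conclude that

$$\mathbb E[\mathcal D(u_{n+1})\mid\mathcal F_n]\le\Big(1+\Big(\frac13+\delta\Big)c\log M\Big)\mathcal D(u_n)\le M^{(1/3+\delta)c}\,\mathcal D(u_n).$$

The sequence in the statement is thus a nonnegative supermartingale. $\square$

It remains to find enough clear points along the bottom side of $Q$.

**Lemma 3.6.** *If $c$ is small, depending on $M$, then almost surely there is an $N$ such that each point of $[0,1]\cap\ell_N\mathbb Z$ is $k$-clear for some $k\in\{1,\dots,N\}$.*

**Proof.** Fix $N$ and $x\in[0,1]$, and let $B_k=B(x,200\ell_k)$. Let $X$ be the number of $k\in\{1,\dots,N\}$ for which $B_k$ meets a bad $k$-cell. Let $Y$ be the number for which $B_k$ meets an obstacle inside $Q$ of diameter greater than $\ell_k$. If $x$ is clear at none of these levels, then $X\ge N/10$ or $Y\ge9N/10$.

*Step 1.* Let $\mathcal N_k$ be the set of $k$-cells meeting $B_k$. It has at most $25$ members. Let $A_k$ be the event that a cell of $\mathcal N_k$ holds an item which is not a member of $\mathcal N_{k+1}$. The events $A_k$ depend on disjoint parts of the Poisson process, and $\mathbb P(A_k)\le C_Mc$.

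If $A_k$ fails, then by (3.1) the number of bad cells in $\mathcal N_k$ is at most half the number in $\mathcal N_{k+1}$. So if $\mathcal N_k$ has a bad cell, one of $A_k,\dots,A_{k+4}$ occurs. Thus $X\le5W$, where $W=\sum_{k=1}^{N+4}\mathbf 1_{A_k}$, and

$$\mathbb P(X\ge N/10)\le M^{-2N}\,\mathbb EM^{100W}\le M^{-2N}e^{C_McN}.$$

*Step 2.* For a loop $\gamma$ inside $Q$, let $y(\gamma)$ be the number of $k\in\{1,\dots,N\}$ such that $\operatorname{diam}\gamma>\ell_k$ and $\gamma$ meets $B_k$. No such loop surrounds $x$, so $Y\le\sum_\gamma y(\gamma)$.

If $y(\gamma)\ge j$, then for some $k\le N$ the loop has diameter greater than $\ell_k$ and meets $B_{k+j-1}$. Lemma 2.4 gives $\mu(y\ge j)\le C_MNM^{-7j/4}$. By the exponential formula for Poisson processes,

$$\mathbb EM^{3Y/2}\le\exp\Big(\frac c2\int(M^{3y/2}-1)\,d\mu\Big)\le e^{C_McN}.$$

Hence $\mathbb P(Y\ge9N/10)\le M^{-27N/20}e^{C_McN}$.

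Sum the two bounds over the $M^N+1$ points $x\in[0,1]\cap\ell_N\mathbb Z$. For small $c$, the sum tends to $0$ as $N\to\infty$. $\square$

**Theorem 3.7.** *For each $\delta>0$ there is $c_0>0$ such that, if $c<c_0$, then*

$$\sup_{0<\varepsilon\le1}\varepsilon^{(1/3+\delta)c}R_\varepsilon<\infty\quad\text{a.s.}$$

**Proof.** Choose $M$ by Proposition 3.5, and take $c$ small enough for that proposition and for Lemma 3.6. Almost surely, the conclusion of Proposition 3.5 holds for all rational $x$ and all $k$ at once. Take $N$ from Lemma 3.6, and for each $x\in[0,1]\cap\ell_N\mathbb Z$ choose a level $k(x)\in\{1,\dots,N\}$ at which $x$ is clear. For $n>N$, put

$$\psi_n=\max_x u_n^{x,k(x)}.$$

The maximum is over a finite set that does not depend on $n$. So there is a finite random $A$ with

$$\mathcal D(\psi_n)\le\sum_x\mathcal D\big(u_n^{x,k(x)}\big)\le A\,\ell_n^{-(1/3+\delta)c}.\tag{3.4}$$

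Let $\varepsilon\ge300\ell_n$. By Proposition 3.4, $\psi_n$ equals $1$ on the bottom side of $Q$ and $0$ on the top side. It is also constant near the boundary of each hole of diameter at least $\varepsilon$. Redefine it inside each of these holes to be that constant. This preserves (3.4).

Let $v$ be admissible in the definition of $R_\varepsilon$. Multiplying by a cutoff near these finitely many holes, we obtain a Lipschitz function $\tilde v$ on $Q$ that agrees with $v$ near $\partial Q$ and near the support of $\nabla\psi_n$. By Stokes' theorem and the Cauchy–Schwarz inequality,

$$1=\Big|\int_{\partial Q}\tilde v\,d\psi_n\Big|^2=\Big|\int_Q d\tilde v\wedge d\psi_n\Big|^2\le\mathcal D(\psi_n)\int_{\Omega_\varepsilon}|\nabla v|^2 .$$

Therefore $R_\varepsilon\le\mathcal D(\psi_n)$. Taking the smallest $n>N$ with $300\ell_n\le\varepsilon$ in (3.4) completes the proof. $\square$

**Remark 3.8.** If $\zeta$ is a resistance exponent, the Einstein relations define the walk dimension $d_w=d_f+\zeta$ and the spectral dimension $d_s=2d_f/d_w$. With either limit in Theorem 1.2 as $\zeta$, we get

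$$d_w=2+\frac{7c}{30}+o(c),\qquad d_s=2-\frac c3+o(c).$$

These are statements about the exponents so defined. We have not constructed a diffusion on the carpet.
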